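# Probing the exchange statistics of one-dimensional anyons before they circle the ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** The statistical angle of hardcore anyons on a ring of $M$ sites appears in local densities only after a time proportional to $M$. We show that a site-resolved snapshot reveals it much earlier, and we determine how early. At fixed filling the shortest time scales as $M^{1/2}$ without interactions and as $M^{1/3}$ with nearest-neighbor interactions. We construct interferometers that attain these times. Their fringes are known in closed form for any particle number and angle, and their visibility can be brought arbitrarily close to one. We also prove that at earlier times the signal is exponentially small for every choice of hoppings, potentials and interactions. Even the plain expansion of a dilute crystal reveals the exchange phase, after a time of order $M^{4/5}$.

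## I. Introduction

The exchange phase of anyons may take any value between those of bosons and fermions [1]. In one dimension it can be engineered with density-dependent hopping [2], and it has been observed in two-particle experiments [3] and in impurity momentum distributions [4]. Related schemes have recently been proposed for rings [5].

Hardcore anyons are particularly hard to probe. On an open chain their densities are those of fermions. On a ring the statistics survives as the phase of a cyclic permutation of all particles [6], as in the three-site experiment of Ref. [7]. Greschner, Cardarelli and Santos [8] proposed a semi-synthetic ring of arbitrary length, together with an expansion experiment that detects this phase. They showed numerically, for two particles and for small clouds, that the central density and the spin polarization depend on the statistical angle once the particles have spread around the ring. The waiting time grows linearly with the circumference, and causality imposes this on any local observable.

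Global observables can escape this argument. A ring of independent sources and beam splitters exhibits an $N$-particle Aharonov–Bohm effect although each particle travels only a short distance [9], and similar cyclic interferometers measure collective photon phases [10]. The weight of their fringes, however, decays exponentially with $N$ [11]. We are not aware of a scheme that gives a signal of order one for hardcore particles in a time sublinear in the circumference.

This paper provides such schemes and proves that their scaling is optimal. They detect the collective displacement of many particles, which can wrap around the ring long before any single particle does.

Section II defines the model and states the main result. Section III treats the expansion of a crystal. The optimal interferometers are built in Sec. IV, the matching bounds are proved in Sec. V, and Sec. VI concludes.

## II. Hardcore anyons on a ring

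### A. The model

We consider $N\ge2$ anyons on sites $x=0,\dots,M-1$, at filling $\rho=N/M$. In terms of fermions $c_x$,

$$
\alpha_x=e^{-i\theta\sum_{y<x}n_y}c_x,\qquad \alpha_x\alpha_y^\dagger+e^{-i\theta\,\mathrm{sgn}(x-y)}\alpha_y^\dagger\alpha_x=\delta_{xy}.\tag{1}
$$

The statistical angle $\theta$ is $2\phi$ in the notation of Ref. [8]. With $\hbar=1$ and $\alpha_M=\alpha_0$, the Hamiltonian is

$$
H(t)=\sum_x\Big[-\big(J_x(t)\,\alpha_{x+1}^\dagger\alpha_x+\mathrm{H.c.}\big)+V_x(t)\,n_x+W_x(t)\,n_xn_{x+1}\Big].\tag{2}
$$

We require $|J_x|\le J$. The coefficients $V_x$ and $W_x$ are unrestricted and may include instantaneous pulses. The anyon ring of Ref. [8] has uniform hopping and $V=W=0$.

For $x<M-1$ we have $\alpha_{x+1}^\dagger\alpha_x=c_{x+1}^\dagger c_x$, while $\alpha_0^\dagger\alpha_{M-1}=e^{-i(N-1)\theta}c_0^\dagger c_{M-1}$. The model thus describes fermions with the well-known twist [6]

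$$
c_{x+M}^\dagger=e^{-i\Phi}c_x^\dagger,\qquad \Phi=(N-1)\theta .\tag{3}
$$

Written in these extended operators, Eq. (2) contains no $\Phi$.

### B. Protocols and main result

A *protocol* starts from a Fock state $|s_0\rangle$, evolves for a time $T=\tau/J$ with $\theta$-independent controls, and ends with a snapshot $s$ of all occupations. We call it *free* if $W=0$. Let $P_\Phi(s)$ be the distribution of snapshots. Its contrast and Fisher information are

$$
D=\max_{\Phi,\Phi'}\frac12\sum_s|P_\Phi(s)-P_{\Phi'}(s)|,\qquad F=\sum_s\frac{(\partial_\Phi P_\Phi)^2}{P_\Phi}.\tag{4}
$$

Distinguishing any two angles takes at least of order $1/D$ runs. The Fisher information for $\theta$ is $(N-1)^2F$.

Our interferometers assign to each snapshot a number $Z(s)$ of unit modulus such that, for all $\theta$,

$$
\langle Z\rangle=\mathcal V\,e^{i(N-1)\theta}.\tag{5}
$$

Then $\langle|Z-e^{i\Phi}|^2\rangle=2(1-\mathcal V)$, so one run determines $\Phi$ when the visibility $\mathcal V$ is close to one. Moreover,

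$$
D\ge\mathcal V,\qquad F\ge\frac{\mathcal V^2}{1-\mathcal V^2}.\tag{6}
$$

The first inequality follows by comparing $\Phi=0$ with $\Phi=\pi$. The second is the Cramér–Rao inequality for $\mathrm{Im}(Ze^{-i\Phi_0})$, which at $\Phi=\Phi_0$ has slope $\mathcal V$ and variance at most $1-\mathcal V^2$.

For two independent runs with $N$ and $N+1$ particles, the mean of $Z_{N+1}Z_N^*$ has phase $\theta$. This removes the ambiguity of $(N-1)\theta$ modulo $2\pi$ and cancels any static external flux.

**Main result.** Let $z=2$ for free protocols and $z=3$ for general ones. For each $\rho_0>0$ there are constants $c,C,\tau_0>0$ such that the following holds whenever $\rho_0\le\rho\le1/2$ and $\tau_0\le\tau\le M$. Every protocol obeys

$$
D\le14\,e^{-cM/\tau^z},\qquad F\le C\,\tau^z/M .\tag{7}
$$

Conversely, an explicit protocol satisfies Eq. (5) with

$$
\mathcal V\ge e^{-CM/\tau^z}.\tag{8}
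$$

By Eq. (6), it has $F\ge c\,\tau^z/M$ for all $\theta$ once $\tau^z\ge M$.

The exchange phase therefore becomes visible at $\tau\sim M^{1/z}$. Between this time and $\tau=M$, the optimal Fisher information for $\theta$ is of order $N\tau^z$.

## III. Expansion of an anyon crystal

We first display the mechanism without any local control of the dynamics. Let $M=Nd$, and place one anyon in each of $N$ disjoint wave packets $g_j(x)=g(x-jd)$, with $g$ real, even and normalized. After their release we record

$$
Z=(-1)^{N-1+qN}e^{i\kappa X},\qquad X=\sum_xx\,n_x,\qquad \kappa=\frac{2\pi q}{M},\tag{9}
$$

for an integer $1\le q\le N$. For $q=1$ the exponential is Resta's position operator [12].

The translation by $d$ acts on the occupied orbitals as $Sg_j=g_{j+1}$, where $g_N=e^{-i\Phi}g_0$. Hence $\det S=(-1)^{N-1}e^{-i\Phi}$. An exchange by rigid rotation was proposed for two ions in Ref. [13]. Here no rotation has to be applied.

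### A. Continuum limit

For particles of mass $m$ with any translation-invariant interaction, the total momentum $P$ is conserved and $e^{-i\kappa X}He^{i\kappa X}=H+\kappa P/m+N\kappa^2/2m$. At time $t=md/\kappa$ this gives

$$
e^{iHt}e^{i\kappa X}e^{-iHt}=(-1)^q\,e^{i\kappa X}e^{idP}.
$$

The operator $e^{idP}$ multiplies the crystal by $\det S^{-1}$. Evaluating $e^{i\kappa X}$ in the initial state, we obtain exactly

$$
\langle Z\rangle=e^{i\Phi}\Big[\int g(x)^2\cos(\kappa x)\,dx\Big]^N .\tag{10}
$$

The visibility is $1-O(q^2/N)$ whatever the interaction. Choosing $q$ as a small multiple of $\sqrt N$, the particles need to spread over only of order $\sqrt N$ spacings.

### B. Uniform lattice

Now take $J_x=J$ and $V=W=0$. Let $N\ge6$, let $d$ be even, and choose $g\propto\cos^3(\pi x/d)$ for $|x|\le d/2$. We show that

$$
\langle Z\rangle=e^{i\Phi}\Big[1+O\Big(\frac{q^2}{N}+\frac N{d^4}\Big)\Big]\quad\text{at}\quad\tau=\frac{d}{4\sin(\kappa/2)},\tag{11}
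$$

uniformly in $\theta$.

We work on the infinite line and then wrap onto the ring using Eq. (3). Let $\mathcal T=e^{-ip}$ be the unit translation and $u=e^{2i\tau\cos p}$ the propagator. At the chosen time, $u^\dagger e^{i\kappa x}u=e^{i\kappa x/2}e^{id\sin p}e^{i\kappa x/2}$. It follows that

$$
u^\dagger e^{i\kappa x}u\,g_j=e^{i\kappa d(j-1/2)}\,\mathcal T^{(j-1)d}\,y\,g,\qquad y=e^{i\kappa x/2}e^{id(\sin p-p)}e^{i\kappa x/2}.\tag{12}
$$

The mean of $e^{i\kappa X}$ is the determinant of this one-body operator restricted to the occupied orbitals. The phases in Eq. (12) multiply to $(-1)^{qN}$, so

$$
\langle Z\rangle=e^{i\Phi}\det(1+E),\qquad 1+E=\sum_{l\in\mathbb Z}\gamma_lS^l,\qquad\gamma_l=\langle\mathcal T^{ld}g|yg\rangle .\tag{13}
$$

Put $\epsilon=\|(y-1)g\|$. The triangle inequality gives $\epsilon\le\kappa\|xg\|+\tfrac d6\|p^3g\|$. The third finite difference of $g$ has norm $O(d^{-3})$, and hence $\epsilon=O(q/N+d^{-2})$. Reflection maps $y$ to $y^\dagger$ and fixes $g$, so $\gamma_0$ is real and equals $1-\epsilon^2/2$.

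For the distant terms, expand $e^{id\sin p}=\sum_r\mathcal J_r(d)\mathcal T^{-r}$. Only $|r|>4d$ contributes to $\gamma_l$ with $|l|\ge6$, and each $r$ contributes to at most two values of $l$. In this range the Bessel functions obey $|\mathcal J_r(d)|\le(d/2)^{|r|}/|r|!\le2^{-|r|}$. Thus $\epsilon'=\sum_{|l|\ge6}|\gamma_l|\le4\cdot2^{-4d}$.

Since $\mathrm{tr}\,S^l$ vanishes unless $N$ divides $l$, we find

$$
\|E\|\le\sqrt{11}\,\epsilon+\epsilon',\qquad|\mathrm{tr}\,E|\le N(\epsilon^2/2+\epsilon').
$$

When the error term in Eq. (11) is small, the claim follows from $\ln\det(1+E)=\mathrm{tr}\,E+O(N\|E\|^2)$. Otherwise it is trivial.

For a fixed large $\Lambda$, choose $d\simeq\Lambda N^{1/4}$ and $q\simeq\sqrt N/\Lambda^2$. The error is then $O(\Lambda^{-4})$ and $\tau=O(M^{4/5})$. In the same Hamiltonian, local densities respond only from $\tau\simeq M/4$ on, when the fastest counter-propagating waves meet.

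## IV. Interferometers with local sources

### A. Sources and detectors

With local control we can work at finite filling and reach the optimal times. Fix an integer $2\le\nu\le N/3$, set $K=\lfloor N/\nu\rfloor$, and write $N=\sum_{k=0}^{K-1}\nu_k$ with $\nu\le\nu_k\le2\nu$.

We call the $2N$ sites $\lfloor iM/2N\rfloor$, $i=0,\dots,2N-1$, *active*. Source $k$ holds $\nu_k$ particles on $2\nu_k$ consecutive active sites, labelled from left to right as

$$
L_{k,0},\dots,L_{k,\nu_k-1},\ R_{k,0},\dots,R_{k,\nu_k-1}.
$$

The same symbols denote one-particle states. By Eq. (3), raising $k$ by $K$ multiplies them by $e^{-i\Phi}$.

Detector $k$ consists of the right half of source $k$ and the left half of source $k+1$. Let $w$ be the one-body unitary that shifts each detector cyclically,

$$
R_{k,0}\to\dots\to R_{k,\nu_k-1}\to L_{k+1,0}\to\dots\to L_{k+1,\nu_{k+1}-1}\to R_{k,0},\tag{14}
$$

and let $\hat w$ be its action on $N$ particles.

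We measure $\hat w$ by the familiar Fourier method [14]. In each detector, a discrete Fourier transform sends the eigenvector of $w$ with eigenvalue $e^{2\pi iq/(\nu_k+\nu_{k+1})}$ to the $q$th active site. If the snapshot shows occupations $s_{k,q}$ on these sites, the measured value of $\hat w$ is

$$
\mathcal W(s)=\exp\Big(2\pi i\sum_{k,q}\frac{q\,s_{k,q}}{\nu_k+\nu_{k+1}}\Big).\tag{15}
$$

It remains to prepare sources that $\hat w$ leaves almost unchanged while it transfers one particle across every detector.

### B. Independent particles

With $\beta_k=\pi/2\nu_k$, we fill the orbitals

$$
f_{k,a}=\cos(a\beta_k)\,L_{k,a}+\sin(a\beta_k)\,R_{k,a},\qquad a=0,\dots,\nu_k-1 .\tag{16}
$$

For $a<\nu_k-1$, the vector $wf_{k,a}$ lies in the span of $L_{k,a+1}$ and $R_{k,a+1}$. Its projection on the occupied space is $\cos\beta_k\,f_{k,a+1}$. For the last orbital,

$$
wf_{k,\nu_k-1}=\cos\beta_k\,f_{k+1,0}+\sin\beta_k\,R_{k-1,0},
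$$

and $R_{k-1,0}$ is orthogonal to all occupied orbitals.

Restricted to the occupied space, $w$ is therefore a weighted $N$-cycle that closes with the phase $e^{-i\Phi}$. Its determinant equals $\langle\hat w\rangle$. Hence $Z=(-1)^{N-1}\mathcal W^*$ satisfies Eq. (5) with

$$
\mathcal V=\prod_k\cos^{\nu_k}\!\Big(\frac{\pi}{2\nu_k}\Big)\ \ge\ \exp\Big(-\frac{\pi^2N}{4\nu^2}\Big).\tag{17}
$$

Here we used $\cos x\ge e^{-x^2}$ for $0\le x\le\pi/3$.

For $\nu_k=2$, each source splits a single particle evenly and $\mathcal V=2^{-K}$. This is the exponential loss of the earlier cyclic interferometers [9–11]. The slowly varying splitting ratio in Eq. (16) removes it once $\nu\gg\sqrt N$.

### C. Correlated particles

Interactions allow better sources. Number the active sites of source $k$ as $0,\dots,2\nu_k-1$. Let $|m\rangle_k$ be the cluster occupying sites $m,\dots,m+\nu_k-1$, with creation operators in increasing order. We prepare each source in

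$$
\sum_{m=0}^{\nu_k-1}b_m|m\rangle_k,\qquad b_m=\sqrt{\frac2{\nu_k+1}}\,\sin\frac{\pi(m+1)}{\nu_k+1}.\tag{18}
$$

This is the sine profile known from optimal phase estimation [15].

Each of these clusters contains site $\nu_k-1$ and none contains site $2\nu_k-1$. Under $w$, the particle on site $\nu_k-1$ goes to site $\nu_{k-1}$ of source $k-1$. All other particles move one active site to the right. The resulting vacancy on site $\nu_k$ is filled by the particle arriving from source $k+1$, so every $m_k$ increases by one.

In the ordered list of creation operators, the $K$ transferred particles undergo a $K$-cycle and the others keep their places. One transferred particle crosses the twist backwards. Therefore

$$
\hat w\,|m_0,\dots,m_{K-1}\rangle=(-1)^{K-1}e^{i\Phi}\,|m_0+1,\dots,m_{K-1}+1\rangle .
$$

With $b_{-1}=b_{\nu_k}=0$, the identity $b_{m-1}+b_{m+1}=2\cos[\pi/(\nu_k+1)]\,b_m$ gives $\sum_mb_mb_{m+1}=\cos[\pi/(\nu_k+1)]$. Thus $Z=(-1)^{K-1}\mathcal W$ satisfies Eq. (5) with

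$$
\mathcal V=\prod_k\cos\frac{\pi}{\nu_k+1}\ \ge\ \exp\Big(-\frac{\pi^2N}{\nu^3}\Big).\tag{19}
$$

### D. Running time

Any unitary on $\ell$ adjacent modes is a product of $\ell$ layers of nearest-neighbor rotations and single-site phases [16]. It can thus be implemented with hopping pulses in a time at most $\pi\ell/2J$.

Each source and each detector spans at most $3\nu/\rho$ sites. Different sources are operated in parallel, and so are different detectors. The free protocol needs one such unitary to prepare the orbitals (16) and one for the readout.

To prepare the state (18), group $2\nu_k$ adjacent sites into dimers $a=0,\dots,\nu_k-1$, each with a particle on its left site. Rotate the dimers one after another, by angles $\vartheta_a\in[0,\pi/2]$ with

$$
\cos\vartheta_a=b_a\Big/\Big(\sum_{m\ge a}b_m^2\Big)^{1/2}.
$$

For $a\ge1$, the rotation is conditioned on the right site of dimer $a-1$ being occupied. This leaves amplitude $b_m$ for the configuration in which exactly the first $m$ particles have moved right.

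The conditional rotation is $\mathcal R(\vartheta/2)\,\mathcal C\,\mathcal R(-\vartheta/2)\,\mathcal C$. Here $\mathcal R$ is a real dimer rotation, and $\mathcal C=e^{i\pi n_xn_{x+1}}$ is an interaction pulse on the bond between the two dimers. If the control site is empty, the two rotations cancel. If it is occupied, $\mathcal C$ reverses the enclosed rotation and they add. Each dimer takes a time at most $\pi/2J$.

Finally, a one-body unitary sends the left and right sites of dimer $a$ to $L_{k,a}$ and $(-1)^{\nu_k-1}R_{k,a}$. This sign cancels the factor $(-1)^{m(\nu_k-m)}$ from reordering the operators, and we obtain Eq. (18).

Both protocols therefore finish within $\tau\le3\pi\nu/\rho+\pi\nu\le11\nu/\rho$. Inserting $\nu=\lfloor\rho\tau/11\rfloor$ in Eqs. (17) and (19) proves Eq. (8) for $\tau\ge22/\rho$.

### E. The semi-synthetic ring

In Ref. [8], the two halves of the ring are the spin states on a chain $j=0,\dots,L-1$, joined by spin flips at the ends. A rightward hop of an $\uparrow$ ($\downarrow$) atom carries the phase $\mp\phi|n_{j+1,\bar\sigma}-n_{j,\bar\sigma}|$, where $\bar\sigma$ is the opposite spin. The mapping to anyons assumes low density, so that hopping between two sites both occupied by $\bar\sigma$ can be neglected. Our interferometers can avoid this process altogether, provided the hopping can be switched separately for each bond and spin.

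Take $L$ odd and run the protocol on the ring formed by the $L+1$ spin-resolved states with even $j$. To operate on two neighbors $j$ and $j+2$, swap one onto the empty site between them, apply the pulse, and swap back. Treat the two spins alternately, so that the resting spin always occupies even sites. This costs a constant factor in time.

In every hop we then have $|n_{j+1,\bar\sigma}-n_{j,\bar\sigma}|=n_{j+1,\bar\sigma}+n_{j,\bar\sigma}$. Phases of this form are removed by the Schulz–Shastry transformation [17]

$$
\exp\Big[-i\phi\sum_{j,l}\mathrm{sgn}(j-l)\,n_{j\uparrow}n_{l\downarrow}\Big].
$$

The double sum decreases by $N-1$ under an $\uparrow\to\downarrow$ flip at the right end, and also under a $\downarrow\to\uparrow$ flip at the left end. The remaining twist is therefore Eq. (3) with $\theta=2\phi$. Since the transformation is diagonal in the occupations, Eqs. (17) and (19) hold exactly in this effective model, for up to $(L+1)/2$ atoms.

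## V. Limits on arbitrary protocols

We now prove Eq. (7), assuming $\tau\ge1$. Its Fisher-information part follows the reasoning of known light-cone limits in metrology [18]. For the exponential bound we control the winding number with an imaginary vector potential, a device from localization theory [19].

### A. Winding numbers

Fix $\Phi_0$ and mark $G$ bonds. On each marked bond, multiply forward hopping by $e^{i\zeta}$ and backward hopping by $e^{-i\zeta}$, with $\zeta$ complex. Let $\Psi(\zeta)$ be the final state. For real $\zeta$, a diagonal gauge transformation gives $|\Psi_s(\zeta)|^2=P_{\Phi_0-G\zeta}(s)$.

In the expansion in hopping events, a history leading from $s_0$ to $s$ carries a factor $e^{i\zeta Q}$, where $Q$ is its net number of crossings of marked bonds. By particle conservation, two such histories differ by the same number of crossings on every bond. Hence

$$
\Psi_s(\zeta)=\sum_{Q\in Q_s+G\mathbb Z}\psi(s,Q)\,e^{i\zeta Q}.\tag{20}
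$$

Suppose that for some real $\mu$ and some $v>0$, with $\chi=G^2/v$,

$$
\|\Psi(\zeta)\|\le\exp\big(-\mu\,\mathrm{Im}\,\zeta+v|\zeta|^2+\chi/32\big)\quad\text{for }|\zeta|\le G/v .\tag{21}
$$

We claim that then

$$
D\le14\,e^{-\chi/32}.\tag{22}
$$

This is trivial for $\chi<8$. Otherwise set $\lambda=G/4v$. The two segments $\mathrm{Im}\,\zeta=\pm\lambda$, $|\mathrm{Re}\,\zeta|\le\pi/G$ lie in the disk of Eq. (21). Parseval's identity on them yields

$$
\sum_{s,Q}|\psi(s,Q)|^2e^{2\lambda|Q-\mu|}\le2\exp\Big(\frac{3\chi}{16}+\frac{2\pi^2}\chi\Big).
$$

For each $s$, keep in Eq. (20) the term with $Q$ nearest to $\mu$. Its modulus does not depend on real $\zeta$. The other terms have $|Q-\mu|\ge G/2$, and their weights $e^{-2\lambda|Q-\mu|}$ sum to at most $2e^{-\chi/4}/(1-e^{-\chi/2})$.

By the Cauchy–Schwarz inequality, for every real $\zeta$ the discarded terms form a vector of squared norm at most

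$$
\frac{4e^{2\pi^2/\chi}}{1-e^{-\chi/2}}\,e^{-\chi/16}\le49\,e^{-\chi/16}.
$$

The vectors $\sqrt{P_\Phi}$ and $\sqrt{P_{\Phi'}}$ are thus within distance $14e^{-\chi/32}$ of each other. This distance bounds the total variation distance, which proves Eq. (22).

To verify Eq. (21), we use the interaction picture with respect to the $\zeta=0$ evolution. If $A(t)$ is the forward hopping on the marked bonds in this picture, the remaining generator is

$$
\delta(t)=(e^{i\zeta}-1)A(t)+(e^{-i\zeta}-1)A(t)^\dagger .
$$

Its propagator is $Y=1-i\zeta B+O(\zeta^2)$, where $B=i\int_0^T(A-A^\dagger)\,dt$ is Hermitian. Since the Fisher information of any measurement is bounded by the quantum Fisher information,

$$
F(\Phi_0)\le4\,\mathrm{Var}_{s_0}(B)/G^2 .\tag{23}
$$

We also need an estimate for a generator of this form with $\|A(t)\|\le J$. For $|\zeta|\le1/4\tau$ we have $\|B\|\le2\tau$ and $\int\|\delta\|\,dt\le\eta\equiv4\tau|\zeta|\le1$. The Dyson series gives

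$$
\|Y-1\|\le7\tau|\zeta|,\qquad\|Y-1+i\zeta B\|\le14\tau^2|\zeta|^2 .
$$

For a unit vector $f$, write $\|Yf\|^2=1+2\,\mathrm{Re}\langle f|Y-1|f\rangle+\|(Y-1)f\|^2$. Using $1+x\le e^x$, we obtain

$$
\|Yf\|\le\exp\big(\langle f|B|f\rangle\,\mathrm{Im}\,\zeta+40\tau^2|\zeta|^2\big).\tag{24}
$$

### B. Free protocols

Mark all $G=M$ bonds. The one-body forward hopping has norm at most $J$, so Eq. (24) applies to each occupied orbital. By Hadamard's inequality, the norm of a Slater determinant is at most the product of the norms of its orbitals. Equation (21) therefore holds with $v=40N\tau^2$, provided $G/v\le1/4\tau$, that is, $\tau\ge1/10\rho$.

The variance of $B$ is the sum of its squared one-body matrix elements between occupied and empty sites, which is at most $4N\tau^2$. Equations (22) and (23) give

$$
D\le14\exp\Big(-\frac{M^2}{1280\,N\tau^2}\Big),\qquad F\le\frac{16N\tau^2}{M^2}.\tag{25}
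$$

This is Eq. (7) for $z=2$. Comparison with Sec. IV shows that the threshold $\tau\sim M/\sqrt N$ is also optimal in its dependence on the filling.

### C. Interacting protocols

We represent the particles as hardcore bosons, which shifts $\Phi$ by $\pi(N-1)$. We then remove $V$ and $W$ by a time-dependent diagonal unitary. The snapshot probabilities are unchanged, and each hopping term becomes an operator of norm at most $J$ on four adjacent sites.

For such Hamiltonians the Lieb–Robinson bound reads as follows [20]. If $O$ acts on four adjacent sites, then $O(t)$ differs from its normalized partial trace over all sites farther away than $r$ by at most $C_1\|O\|e^{C_1Jt-r}$. The constant $C_1$ is universal.

Set $\ell=\lceil C_2\tau\rceil$ and divide the ring into $G=\max(1,\lfloor M/\ell\rfloor)\ge M/2\ell$ blocks, each of at least $\ell$ sites if $G>1$. Mark the middle bond of each block, and let $A_k(t)$ be the evolved forward hopping on the $k$th marked bond.

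Write $A_k=\sum_{r\ge0}A_{k,r}$, where the partial sum up to $r$ is the normalized partial trace onto blocks $k-r,\dots,k+r$. For a sufficiently large constant $C_2$, the Lieb–Robinson bound gives

$$
\|A_{k,0}\|\le J,\qquad\|A_{k,r}\|\le\frac{Je^{-r}}{256\,\tau}\quad(r\ge1).\tag{26}
$$

Decompose $\delta$ and $B$ in the same way.

In the product state $|s_0\rangle$, the operators $B_{k,r}$ and $B_{k',r'}$ are uncorrelated unless the blocks $k$ and $k'$ are within distance $r+r'$. Since $\|B_{k,r}\|\le2\tau e^{-r}$,

$$
\mathrm{Var}(B)\le4G\tau^2\sum_{r,r'}(2r+2r'+1)e^{-r-r'}=O(G\tau^2).
$$

Equation (23) then gives $F=O(\tau^2/G)=O(\tau^3/M)$.

For the contrast, take $v=40G\tau^2$. On the disk $|\zeta|\le G/v$ we have $\eta\le1/10$. The terms $\delta_{k,0}$ generate a tensor product of block propagators $Y_k$. Let $f_k$ be the initial state of block $k$. Since $\|Y_k^{-1}\|\le e^\eta$, we have $\|Y_kf_k\|\ge e^{-\eta}$.

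Expand $Y$ about this tensor product in powers of the tails $\delta_{k,r}$, $r\ge1$. In a given term, each block untouched by the tails contributes the factor $\|Y_kf_k\|$. The propagators on a touched block contribute at most $e^\eta\le e^{2\eta}\|Y_kf_k\|$. A tail of range $r$ touches at most $2r+1$ blocks. Summing the series gives

$$
\|\Psi(\zeta)\|\le\prod_k\|Y_kf_k\|\;\exp\Big(\sum_{k}\sum_{r\ge1}e^{2\eta(2r+1)}\int_0^T\|\delta_{k,r}\|\,dt\Big).\tag{27}
$$

By Eq. (26), the last exponent is at most

$$
\frac{G|\zeta|}{64}\sum_{r\ge1}e^{-r+(2r+1)/5}\le\frac{G|\zeta|}{32}\le\frac\chi{32}.
$$

Applying Eq. (24) to each factor of the product establishes Eq. (21). Finally, $\chi=G/40\tau^2\ge M/80\ell\tau^2$, which is of order $M/\tau^3$. Equation (22) now gives Eq. (7) for $z=3$ and completes the proof.

## VI. Conclusion and Outlook

The exchange phase of hardcore anyons can be measured while every particle is still close to its starting point on the scale of the ring. The linear waiting time of Ref. [8] reduces to $M^{1/2}$ for free particles and to $M^{1/3}$ with interactions. Both exponents are optimal, as is the scaling of the Fisher information. The fringe is an exact sinusoid in $(N-1)\theta$ with known visibility. Because the statistics enters only through the twist, the same results apply to an ordinary magnetic flux through a ring of fermions or hardcore bosons.

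These are scaling results for ideal unitary dynamics, and we have not optimized the constants. The optimal protocols need site-resolved control, and all the protocols need every atom to be detected. The expansion of Sec. III needs no control after release. We have analyzed it for the anyon ring itself, however, and have not bounded the corrections that arise in its globally modulated realization.

It would be interesting to know whether a uniform quench at finite filling already reaches the threshold $M^{1/2}$. Another open direction is intermediate measurement with feedback, which our bounds do not cover.
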